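# Likelihood, symmetry groups and efficient estimation of the exponents of operator fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operator fractional Brownian motion (OFBM) scales according to a matrix exponent, which its law determines only up to the tangent space of its symmetry group. We find how accurately the exponent can be recovered from $N$ consecutive observations, in any dimension and for any Jordan form, when the spectral parameter is nonsingular.

If the exponent is unique, the model is locally asymptotically mixed normal and the maximum likelihood estimator of the whole exponent is efficient. The limiting information is deterministic exactly when the real parts of the eigenvalues differ by at most $1/2$. Otherwise, part of the exponent is estimated at a power rate faster than $\sqrt N$, with a random information given by a Cameron–Martin norm of the OFBM itself. Wilks' theorem holds in all these cases. If the exponent is not unique, the kernel of the Fisher information is the tangent space of the symmetry group. The estimator then converges at rate $\sqrt N$ to the set of exponents, and the likelihood ratio statistic tends to the supremum of a chi-square process. The results for unique exponents extend to a general class of multivariate long memory models.

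## 1 Introduction

The subject of this paper is the recovery of the exponent of an operator fractional Brownian motion (OFBM) from data. An OFBM is a proper, zero mean, $\mathbb R^n$-valued Gaussian process $B$ with stationary increments such that $\{B(ct)\}$ and $\{c^HB(t)\}$ have the same law for every $c>0$. Suppose that the eigenvalues $h_1,\dots,h_n$ of the exponent $H$ have real parts in $(0,1)$. Then, by the spectral representation of Didier and Pipiras (2011),
$$
\mathbb EB(s)B(t)^*=\int_{\mathbb R}\frac{(e^{isx}-1)(e^{-itx}-1)}{x^2}\,g_\theta(x)\,dx,\qquad g_\theta(x)=\overline{g_\theta(-x)}=x^{-D}Qx^{-D^*}\quad(x>0). \tag{1.1}
$$
Here $D=H-\frac12I$, the matrix $Q$ (their $AA^*$) is Hermitian positive semidefinite, and $\theta=(H,Q)$. We work on the interior of this parameter set,
$$
\Theta=\{(H,Q):\ 0<\Re h_k<1\text{ for all }k,\ Q\text{ positive definite}\}.
$$

The exponent need not be unique. Hudson and Mason (1982) proved that the exponents form the affine space $H+T(G)$, where $G$ is the compact group of matrices preserving the law of $B$ and $T(G)$ is its tangent space. Didier and Pipiras (2012), whose work is our starting point, expressed $G$ through the spectral parameters and showed that the exponent is generically unique. Didier, Meerschaert and Pipiras (2018) continued this study for random fields, with parametric identification as one of their motives. These results say what the *law* of $B$ reveals about $H$. We ask what the *sample* $B(1),\dots,B(N)$ reveals.

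Earlier answers concern the eigenvalues of $H$ or special submodels. Becker-Kern and Pap (2008) and Abry and Didier (2018a, 2018b) estimate the real parts $\Re h_k$. For time reversible OFBMs with real and simple eigenvalues, the wavelet estimator of Abry and Didier (2018b) is asymptotically normal at a rate slower than $\sqrt N$. It recovers the eigenvectors when these are orthogonal, and the limit theory for general multiple eigenvalues is left open there. Amblard and Coeurjolly (2011) treat diagonal exponents, Frecon et al. (2016) a bivariate model, and Abry, Didier and Li (2019) mixtures of independent components.

For scalar long memory series there is a developed theory of the exact Gaussian likelihood; see Dahlhaus (1989), Cohen et al. (2013), Brouste and Fukasawa (2018), Chong and Mies (2025), and Takabatake, Yu and Zhang (2025). Multivariate quasi-likelihoods are studied by Hosoya (1997) and Hualde and Robinson (2011). To our knowledge, neither the optimal rates nor an efficient estimator of an unrestricted exponent has been found for any $n\ge2$.

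We give both, by describing the likelihood at every point of $\Theta$. Suppose first that the exponent is unique. Theorem 6.2 shows that the model is locally asymptotically mixed normal and that the maximum likelihood estimator (MLE) is efficient. For example, let $H$ be diagonalizable with real eigenvalues. In a basis of eigenvectors, the optimal rate for the $(i,j)$ entry of $H$ is

- $\sqrt N$, with a normal limit, if $h_j-h_i<1/2$;
- $\sqrt{N\log N}$, with a normal limit, if $h_j-h_i=1/2$;
- $N^{h_j-h_i}$, with a mixed normal limit, if $h_j-h_i>1/2$.

The theorem also covers complex eigenvalues, Jordan blocks and irreversible processes. The MLE uses no knowledge of this structure, and likelihood ratio tests have their usual chi-square limits in all three regimes. A threshold at $1/2$ with mixed normality beyond it is familiar from fractional cointegration models with a specified cointegration structure (Jeganathan 1999; Johansen and Nielsen 2012). The argument that we use for mixed normality goes back to Phillips (1991).

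Theorem 6.5 treats multiple exponents, and is a statistical counterpart of the Hudson–Mason theorem. The Fisher information degenerates along $T(G)$ and in no other direction, and the MLE comes within $O_P(N^{-1/2})$ of $H+T(G)$. It follows that the set of exponents and the symmetry group can be estimated from one path.

The main obstacle is noncommutativity. In the scalar case, differentiating the spectral density in $H$ costs a factor $\log|x|$. Here it costs a power of $|x|$, which need not be square integrable. We handle this with an estimate for the reproducing kernel of a matrix weight (Lemma 4.1), and with the observation that the directions of infinite information are nilpotent, so that the log-likelihood is exactly quadratic along them.

The paper is arranged as follows. Section 2 sets up the notation and the rates. Section 3 shows that sampling creates no new ambiguity in the exponent. Section 4 contains the Toeplitz estimates, and Section 5 the expansion of the likelihood. The main theorems are in Section 6. Section 7 treats other multivariate long memory models. Three auxiliary lemmas are proved in the appendix.

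## 2 Preliminaries

### 2.1 Notation

Let $M(n)$ and $\mathcal H(n)$ be the spaces of real and of complex Hermitian $n\times n$ matrices. Then $\Theta$ is open in $\mathbb V=M(n)\times\mathcal H(n)$, which has real dimension $2n^2$. Euclidean norms on these spaces and on vectors are written $|\cdot|$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. We identify quadratic forms with symmetric operators, put $A^{-*}=(A^*)^{-1}$, and write $\partial_w$ for the derivative in the parameter in direction $w$. Constants $c,C>0$ do not depend on $N$, which is taken large. Convergence in law is denoted by $\Rightarrow$.

The true parameter is $\theta_0=(H,Q)$, and $D=H-\frac12I$. A general parameter is $\theta=(H',Q')$, with $D'=H'-\frac12I$. Let $G$ be the symmetry group at $\theta_0$, and set
$$
\mathfrak g=T(G),\qquad \theta_L=(H+L,Q),\qquad \mathcal F=\{\theta_L:L\in\mathfrak g\}.
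$$

The increments $Y_k=B(k)-B(k-1)$ have the spectral density
$$
f_\theta(x)=|e^{ix}-1|^2\sum_{k\in\mathbb Z}\frac{g_\theta(x+2\pi k)}{(x+2\pi k)^2} \tag{2.1}
$$
on the circle $\mathbb T=(-\pi,\pi]$. The stacked vector $Y=(Y_1,\dots,Y_N)$ has covariance $T_N(f_\theta)$, where $T_N(h)=\big(\int_{\mathbb T}e^{i(j-k)x}h(x)dx\big)_{j,k=1}^N$. Up to a constant, the log-likelihood is
$$
\ell_N(\theta)=-\tfrac12\log\det T_N(f_\theta)-\tfrac12Y^*T_N(f_\theta)^{-1}Y .
$$
We abbreviate $f=f_{\theta_0}$ and $\Sigma=T_N(f)$. Fix any compact set $\mathcal K\subset\Theta$ with $\theta_0$ in its interior. The MLE $\hat\theta_N=(\hat H_N,\hat Q_N)$ is any measurable maximizer of $\ell_N$ over $\mathcal K$.

### 2.2 Regular, critical and supercritical directions

The operator $\mathrm{ad}_H\Delta=H\Delta-\Delta H$ on $M(n)$ has eigenvalues $h_i-h_j$, and $x^{\mathrm{ad}_H}\Delta=x^D\Delta x^{-D}$. Decompose
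$$
M(n)=\mathfrak r\oplus\mathfrak c\oplus\mathfrak s
$$
into the spectral subspaces of $\mathrm{ad}_H$ for real parts $>-\frac12$, $=-\frac12$ and $<-\frac12$, respectively. Put $\mathfrak n=\mathfrak c\oplus\mathfrak s$ and $\mathbb V_0=\mathfrak r\times\mathcal H(n)$. By the Jordan form,
$$
\mathfrak r=\{\Delta:\ x^D\Delta x^{-D}=o(x^{-1/2})\text{ as }x\downarrow0\}. \tag{2.2}
$$

Given a compact set of parameters, every $\delta<1/2$ close enough to $1/2$ satisfies
$$
\|\partial^k_{D'}x^{D'}\|\le C\max(x,1/x)^\delta\qquad(x>0,\ k\le2), \tag{2.3}
$$
$$
\|x^D\Delta x^{-D}\|\le C|\Delta|x^{-\delta}\quad(\Delta\in\mathfrak r,\ x\le\pi),\qquad \|x^Dbx^{-D}\|\le C|b|x^{\delta-1}\quad(b\in\mathfrak s,\ x\ge1). \tag{2.4}
$$
The bound (2.3) follows from Cauchy's formula for functions of a matrix, and (2.4) from the Jordan form. We fix such a $\delta>1/4$, for a sufficiently large compact set, and put $\epsilon=\frac12-\delta$.

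The group $GL(n)$ acts on $\Theta$ by $A\cdot(H',Q')=(AH'A^{-1},AQ'A^*)$, and $f_{A\cdot\theta}=Af_\theta A^*$. The derivative of this action at $\theta_0$ is
$$
\tau(S)=(SH-HS,\ SQ+QS^*).
$$
On $\mathfrak c$, consider the positive definite form
$$
q_N(a)=\frac N\pi\int_{1/N}^1|Q^{-1/2}x^Dax^{-D}Q^{1/2}|^2dx .
$$
Let $\kappa_N$ be its inverse square root, so that $q_N(\kappa_Na)=|a|^2$. The *rate operator* is defined, for $u=(v,a,b)\in\mathbb V_0\times\mathfrak c\times\mathfrak s$, by
$$
\varphi_Nu=N^{-1/2}v+\tau(a_N+b_N),\qquad a_N=\kappa_Na,\qquad b_N=N^HbN^{-H}. \tag{2.5}
$$

**Lemma 2.1.**

*(i) Let $P$ be the spectral projection of $D$ for the eigenvalues with positive real part. Then $S=(I-P)SP$ for all $S\in\mathfrak n$. In particular, $S^2=0$.*

*(ii) For $1/N\le x\le\pi$,*
$$
\|x^Da_Nx^{-D}\|\le C|a|(Nx\log N)^{-1/2},\qquad \|x^Db_Nx^{-D}\|\le C|b|(Nx)^{\delta-1}.
$$

*(iii) The map $\varphi_N$ is an isomorphism onto $\mathbb V$, with $\|\varphi_N\|=O(N^{-1/2})$ and $\|\varphi_N^{-1}\|=o(N)$.*

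*Proof.* (i) The matrix $S$ maps the generalized eigenspace of $D$ for $d_j$ into the sum of those for which $\Re d_i\le\Re d_j-\frac12$. Since all real parts lie in $(-\frac12,\frac12)$, this inequality forces $\Re d_i<0<\Re d_j$.

(ii) Put $t=\log(1/x)$. The entries of $E(t)=x^{1/2}x^Da_Nx^{-D}$ are linear combinations of a fixed finite family of functions $t^ke^{i\omega t}$ with $\omega$ real. Moreover,
$$
N\int_0^{\log N}|E(t)|^2dt\le Cq_N(a_N)=C|a|^2.
$$
Lemma A.1(ii) gives the first bound for $x\le1$, and the case $x=1$ gives it on $[1,\pi]$. The second bound is (2.4).

(iii) The map $(v,S)\mapsto v+\tau(S)$ from $\mathbb V_0\times\mathfrak n$ to $\mathbb V$ is bijective, because $\mathrm{ad}_H$ is invertible on $\mathfrak n$. The first estimate follows from (ii) at $x=1$. The second follows from $q_N(a)\le CN(\log N)^C|a|^2$ and $|N^{-H}SN^H|\le CN^{2\delta}|S|$. $\Box$

### 2.3 Basics of Gaussian quadratic forms

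For a standard Gaussian vector $\xi$ and a real matrix $A$, put $\Omega(A)=\xi^*A\xi-\operatorname{tr}A$. This definition extends, independently of the orthonormal basis, to Hilbert–Schmidt operators on a Gaussian Hilbert space. For symmetric $A$ we have $\mathbb E\,\Omega(A)^2=2\|A\|_2^2$. For all $A$ and $p\ge2$, hypercontractivity (Janson 1997, Chapter 5) gives
$$
\mathbb E|\Omega(A)|^p\le C_p\|A\|_2^p. \tag{2.6}
$$

## 3 Exponents of sampled OFBMs

Separating the term $k=0$ in (2.1), we can write
$$
f_\theta(x)=\frac{|e^{ix}-1|^2}{x^2}\big(g_\theta(x)+x^2r_\theta(x)\big). \tag{3.1}
$$
By (2.3), the series $r_\theta(x)\ge0$ is twice continuously differentiable on $[-\pi,\pi]\times\Theta$.

**Lemma 3.1.** *Write $f_\theta(x)=|x|^{-D'}W_\theta(x)|x|^{-D'^*}$. Then $W_\theta$ is continuous on $\mathbb T\setminus\{0\}$, is $C^2$ in $\theta$, and $W_\theta(0+)=Q'$. The functions*
$$
W_\theta,\quad W_\theta^{-1},\quad x\,\partial_xW_\theta,\quad \partial_\theta W_\theta,\quad \partial_\theta^2W_\theta \tag{3.2}
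$$
*are bounded on $0<|x|<\pi$, locally uniformly in $\theta$.*

*Proof.* For $x>0$,
$$
W_\theta(x)=x^{-2}|e^{ix}-1|^2\big(Q'+x^{D'+I}r_\theta(x)x^{D'^*+I}\big).
$$
The second summand is positive semidefinite. It is $O(x^{2-2\delta})$, and so are its derivatives listed in (3.2). Finally, $W_\theta(-x)=\overline{W_\theta(x)}$, and continuity at $\pm\pi$ follows from that of $f_\theta$. $\Box$

The next result shows that the Hudson–Mason ambiguity is the only one, even for the sampled process and even to first order.

**Theorem 3.2.**

*(i) $\mathcal F\subset\Theta$, and $f_\theta=f$ if and only if $\theta\in\mathcal F$.*

*(ii) For $L\in\mathfrak g$, we have $\partial_wf_{\theta_L}=0$ if and only if $w\in\mathfrak g\times\{0\}$.*

*(iii) The matrices $x^{D+L}x^{-D}$ and their inverses are bounded uniformly in $x>0$ and $L\in\mathfrak g$. The space $\mathfrak r$ is the same for all exponents $H+L$, and it contains $\mathfrak g$.*

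*Proof.* Let $g=g_{\theta_0}$. A matrix $A$ lies in $G$ exactly when $AgA^*=g$ (Didier and Pipiras 2012, Section 3). Hence
$$
\mathfrak g=\{L\in M(n):\ Lg(x)+g(x)L^*=0\text{ for all }x>0\}. \tag{3.3}
$$
The function $g_\theta$ is the unique solution on $(0,\infty)$ of
$$
x\,\partial_xg_\theta=-D'g_\theta-g_\theta D'^*,\qquad g_\theta(1)=Q'. \tag{3.4}
$$
By (3.3) and (3.4), a point $\theta\in\mathbb V$ satisfies $g_\theta=g$ if and only if $\theta\in\mathcal F$.

For $L\in\mathfrak g$, the equality $g_{\theta_L}=g$ says that $Q^{-1/2}x^{D+L}x^{-D}Q^{1/2}$ is unitary. This proves the boundedness in (iii). It follows that $\|x^{D+L}\|\le C\max(x,1/x)^\delta$, so $\theta_L\in\Theta$. It also follows, by (2.2), that $\mathfrak r$ does not depend on $L$. Thus both $H$ and $H+L$ lie in $\mathfrak r$, and so does $L$.

Suppose that $f_\theta=f$. By (3.1), $g_\theta(x)-g(x)=O(x^2)$ as $x\downarrow0$. The entries of this difference are linear combinations of functions $x^{-s}(\log x)^k$ with $|\Re s|<1$. They vanish by Lemma A.1(i), which proves (i).

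In the same way, if $w=(\Delta,R)$ and $\partial_wf_{\theta_L}=0$, then $\partial_wg_{\theta_L}=0$. Differentiating (3.4) in direction $w$ gives $R=0$ and $\Delta g+g\Delta^*=0$, so $\Delta\in\mathfrak g$. The converse follows from (i). $\Box$

We next confine the MLE to a small neighborhood of $\mathcal F$. The use of Hellinger affinities for this purpose is classical (Ibragimov and Has'minskii 1981).

**Proposition 3.3.** *There is a constant $C_1$ such that, with probability tending to one, every $\theta\in\mathcal K$ with $\ell_N(\theta)\ge\ell_N(\theta_0)$ satisfies $\operatorname{dist}(\theta,\mathcal F)\le C_1\sqrt{(\log N)/N}$.*

*Proof.* Let $\tilde f_\theta=|e^{ix}-1|^2f_\theta+I$. Its Fourier coefficients $\gamma_k(\theta)$ are $C^1$ functions of $\theta$. We claim that, for some $m$,
$$
\sum_{|k|\le m}|\gamma_k(\theta)-\gamma_k(\theta_0)|^2\ge m^{-1}\operatorname{dist}(\theta,\mathcal F)^2,\qquad\theta\in\mathcal K. \tag{3.5}
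$$
Otherwise, let $\theta^{(m)}$ violate (3.5), and let $\bar\theta^{(m)}$ be its orthogonal projection on $\mathcal F$. Along a subsequence, $\theta^{(m)}\to\theta^{(\infty)}$, and the normalized differences $\theta^{(m)}-\bar\theta^{(m)}$ tend to a unit vector $w\perp\mathfrak g\times\{0\}$. Theorem 3.2(i) gives $\theta^{(\infty)}\in\mathcal F$. Since $\gamma_k(\bar\theta^{(m)})=\gamma_k(\theta_0)$, taking difference quotients gives $\partial_w\gamma_k(\theta^{(\infty)})=0$ for all $k$. This contradicts Theorem 3.2(ii).

The affinity $\rho_N(\theta)=\mathbb E\exp\frac12(\ell_N(\theta)-\ell_N(\theta_0))$ cannot decrease when a Markov kernel is applied to the data. Replace the data by the differences $Y_{k+1}-Y_k$ plus independent Gaussian white noise of spectral density $I$. The new spectral density is $\tilde f_\theta$, and $I\le\tilde f_\theta\le CI$ on $\mathcal K$. The eigenvalues $\lambda_j$ of $T_{N-1}(\tilde f_{\theta_0})^{-1}T_{N-1}(\tilde f_\theta)$ therefore lie in $[1/C,C]$. By (3.5),
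$$
\rho_N(\theta)\le\prod_j\Big(\frac{2\sqrt{\lambda_j}}{1+\lambda_j}\Big)^{1/2}\le\exp\big(-c\|T_{N-1}(\tilde f_\theta-\tilde f_{\theta_0})\|_2^2\big)\le\exp\big(-c'N\operatorname{dist}(\theta,\mathcal F)^2\big).
$$

On a neighborhood of $\mathcal K$ we have $f_\theta(x)\ge c|x|I$. A trigonometric polynomial with $N$ terms has at most the fraction $1/\pi$ of its squared $L^2$ norm in $|x|\le1/N$. Hence $\|T_N(f_\theta)^{-1}\|\le CN$. Also $\|T_N(\partial_\theta f_\theta)\|\le CN$, so $|\nabla\ell_N|\le CN^3(1+|Y|^2)$. This is at most $N^5$ with probability tending to one.

Take an $N^{-5}$-net, with $O(N^{10n^2})$ points, of the set of $\theta\in\mathcal K$ at distance more than $C_1\sqrt{(\log N)/N}$ from $\mathcal F$. At each net point, Markov's inequality gives
$$
\mathbb P\big(\ell_N(\theta)\ge\ell_N(\theta_0)-1\big)\le e^{1/2}N^{-c'C_1^2}.
$$
For large $C_1$, a union bound completes the proof. $\Box$

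## 4 On Toeplitz matrices with an operator singularity

Write $f=FF^*$, where $F(x)=|x|^{-D}W(x)^{1/2}$ and $W=W_{\theta_0}$. For an integrable matrix function $h$, put
$$
A_N(h)=\Sigma^{-1/2}T_N(h)\Sigma^{-1/2}.
$$
Let $\mathcal P_N\subset L^2(\mathbb T,\mathbb C^n)$ consist of the polynomials $\sum_{k=1}^Nc_ke^{-ikx}$. The orthogonal projection $P_N$ on $\mathcal P_N$ has kernel $k_N(x-y)I$, where
$$
k_N(t)=\frac1{2\pi}\sum_{k=1}^Ne^{-ikt},\qquad |k_N(t)|\le C\min(N,1/|t|)\ \text{ on }\mathbb T,\qquad \int_{\mathbb T}|k_N|^2=\frac N{2\pi}.
$$
Let $p_j\in\mathcal P_N$ have the $j$th column of $\Sigma^{-1/2}$ as its coefficient vector. The functions $e_j=F^*p_j$ form an orthonormal basis of $F^*\mathcal P_N$. The orthogonal projection $\Pi_N$ on this space has kernel $K_N(x,y)=\sum_je_j(x)e_j(y)^*$. Moreover,
$$
A_N(h)_{ij}=\int_{\mathbb T}p_i^*hp_j=\int_{\mathbb T}e_i^*\phi\,e_j,\qquad\phi=F^{-1}hF^{-*}. \tag{4.1}
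$$

The next lemma compares $K_N$ with the Dirichlet kernel. It is in the spirit of the comparisons of scalar Christoffel–Darboux kernels by Máté, Nevai and Totik (1991) and Lubinsky (2009). From now on, $x_N=\max(|x|,1/N)$.

**Lemma 4.1.** *For $x\in\mathbb T\setminus\{0\}$,*
$$
\int_{\mathbb T}|K_N(y,x)-k_N(y-x)I|^2dy\le\frac C{|x|}, \tag{4.2}
$$
$$
\sum_j|x_N^{-D^*}p_j(x)|^2\le CN. \tag{4.3}
$$

*Proof.* Fix $x$ and a unit vector $z\in\mathbb C^n$, and define
$$
\alpha(y)=k_N(y-x)F(y)^{-1}F(x)z,\qquad\beta(y)=k_N(y-x)F(y)^*F(x)^{-*}z .
$$
Since $k_N$ reproduces $\mathcal P_N$, we have $\int\alpha^*e_j=z^*e_j(x)$. Hence $\Pi_N\alpha=K_N(\cdot,x)z$. On the other hand, $\beta\in F^*\mathcal P_N$, so $\Pi_N\beta=\beta$. Therefore
$$
\|K_N(\cdot,x)z-\beta\|_{L^2}\le\|\alpha-\beta\|_{L^2}.
$$
It suffices to show that both $\alpha$ and $\beta$ are within $C|x|^{-1/2}$ of $k_N(\cdot-x)z$ in $L^2$.

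Consider the matrix $F(y)^{-1}F(x)=W(y)^{-1/2}|y/x|^DW(x)^{1/2}$ and its inverse, and let $d$ be the distance from $x$ to $y$ on the circle. If $d\le|x|/2$, both matrices equal $I+O(d/|x|)$ by Lemma 3.1. Since $|k_N(y-x)|\le C/d$, this region contributes $O(1/|x|)$ to the squared norms. If $d>|x|/2$, then $d\ge\frac13\max(|x|,|y|)$. By (2.3), this region contributes at most
$$
C\int_{\mathbb R}\frac{|y/x|^{2\delta}+|x/y|^{2\delta}}{\max(|x|,|y|)^2}\,dy=\frac{C'}{|x|}, \tag{4.4}
$$
because $2\delta<1$. This proves (4.2).

For (4.3), replace $F(x)z$ by $x_N^{-D}z$ in the definition of $\alpha$. Bessel's inequality gives
$$
\sum_j|z^*x_N^{-D^*}p_j(x)|^2\le C\int_{\mathbb T}|k_N(y-x)|^2\big(|y/x_N|^{2\delta}+|x_N/y|^{2\delta}\big)dy .
$$
The region $x_N/2\le|y|\le2x_N$ contributes $O(N)$. Elsewhere $|k_N(y-x)|\le C/\max(x_N,|y|)$, and (4.4) bounds the contribution by $C/x_N\le CN$. $\Box$

For a function $w\ge0$ on $[1/N,\pi]$, write $h\prec w$ if
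$$
\|x_N^Dh(x)x_N^{D^*}\|\le w(x_N)\,(x_N/|x|)^{2\delta},\qquad x\in\mathbb T\setminus\{0\}.
$$
For instance, $f\prec C$. If $h\prec w$ and $\|x^DSx^{-D}\|\le w_1(x)$ on $[1/N,\pi]$, then $Sh\prec ww_1$ and $hS^*\prec ww_1$.

**Lemma 4.2.** *If $h\prec w$, then*
$$
\|A_N(h)\|\le C\sup w,\qquad\|A_N(h)\|_p^p\le CN\int_{\mathbb T}w(x_N)^pdx\quad(p=1,2).
$$

*Proof.* By (4.1) and (4.3), $\|A_N(h)\|_1\le CN\int\|x_N^Dh\,x_N^{D^*}\|dx$. This gives the case $p=1$. It also shows that the part of $h$ on $|x|\le1/N$ contributes at most $Cw(1/N)$ to each of the three norms.

For the remaining part, $\|\phi(x)\|\le Cw(|x|)$, and $A_N(h)$ is the matrix of $\Pi_N\phi\Pi_N$. Its operator norm is at most $C\sup w$. By (4.3), its squared Hilbert–Schmidt norm is at most $\sum_j\int|\phi e_j|^2\le CN\int w(x_N)^2dx$. $\Box$

**Lemma 4.3.** *Let $h$ be a fixed Hermitian matrix function with $h\prec Cx^{-\delta}$ for all large $N$. Then*
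$$
\frac1{2N}\|A_N(h)\|_2^2\longrightarrow[h]^2:=\frac1{4\pi}\int_{\mathbb T}\operatorname{tr}(f^{-1}hf^{-1}h)\,dx<\infty .
$$

*Proof.* We have $\|\phi(x)\|\le C|x|^{-\delta}$ and $[h]^2=\frac1{4\pi}\int|\phi|^2$. For the restriction of $h$ to $|x|\le\eta$, both sides are $O(\eta^{1-2\delta})$ once $N>1/\eta$, by Lemma 4.2. By the triangle inequality, we may thus assume that $\phi$ is bounded.

Integrate (4.2) over $|x|>1/N$. On $|x|\le1/N$, use instead the bound
$$
\int|K_N(y,x)|^2dy=\operatorname{tr}K_N(x,x)\le CN(N|x|)^{-2\delta},
$$
which follows from (4.3). This gives $\|\Pi_N-P_N\|_2^2=O(\log N)$. Hence $\|A_N(h)\|_2=\|P_N\phi P_N\|_2+O(\sqrt{\log N})$. In terms of the Fourier coefficients of $\phi$, we have $\|P_N\phi P_N\|_2^2=\sum_k(N-|k|)_+|\hat\phi_k|^2$. Parseval's identity completes the proof. $\Box$

## 5 The likelihood near the set of exponents

Let $\mathbb U$ be the orthogonal complement of $\mathfrak g\times\{0\}$ in $\mathbb V_0$. Put $\Lambda_0=\{L\in\mathfrak g:\theta_L\in\mathcal K\}$, and let $\Lambda$ be a closed ball of $\mathfrak g$ whose interior contains $\Lambda_0$. When the exponent is unique, $\Lambda=\{0\}$ and $\mathbb U=\mathbb V_0$.

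We use the nonlinear coordinates
$$
\Psi(L,v,S)=(I+S)\cdot(\theta_L+v),\qquad(L,v,S)\in\mathfrak g\times\mathbb U\times\mathfrak n .
$$
By Theorem 3.2(iii), $\mathrm{ad}_{H+L}$ acts invertibly on $M(n)/\mathfrak r$. Hence $\Psi$ is a local diffeomorphism at every $(L,0,0)$. By compactness, every $\theta\in\mathcal K$ close enough to $\mathcal F$ can be written as
$$
\theta=\Psi(L,v,S),\qquad L\in\Lambda,\qquad|v|+|S|\le C\operatorname{dist}(\theta,\mathcal F). \tag{5.1}
$$

For $u=(v,a,b)\in\mathbb U\times\mathfrak c\times\mathfrak s$, set
$$
\theta_N(L,u)=\Psi(L,N^{-1/2}v,a_N+b_N).
$$
Throughout this section $L\in\Lambda$ and $|v|\le\log N$, while $a$ and $b$ are unrestricted. Define the real matrices
$$
M=A_N(f_{\theta_L+v/\sqrt N}-f),\qquad\dot M=\dot M(L,v)=N^{-1/2}A_N(\partial_vf_{\theta_L}),
$$
$$
X_a=\Sigma^{-1/2}(I_N\otimes a_N)\Sigma^{1/2},\qquad X_b=\Sigma^{-1/2}(I_N\otimes b_N)\Sigma^{1/2},\qquad X=X_a+X_b .
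$$

### 5.1 Perturbations of the covariance

**Lemma 5.1.** *Uniformly in $\theta=\theta_L+v/\sqrt N$ and in unit vectors $v_1,v_2\in\mathbb V_0$,*
$$
\partial_{v_1}f_\theta\prec Cx^{-\delta},\qquad\partial_{v_1}\partial_{v_2}f_\theta\prec Cx^{-2\delta}. \tag{5.2}
$$
*Consequently,*
$$
\|\dot M\|\le C|v|N^{-\epsilon},\qquad\|\dot M\|_2\le C|v|,\qquad\|M-\dot M\|_2\le C|v|^2N^{-2\epsilon}, \tag{5.3}
$$
$$
\|\dot M(L,v)-\dot M(L',v)\|_2\le C|v|\,|L-L'|^\epsilon. \tag{5.4}
$$

*Proof.* Put $D_L=D+L$. By Theorem 3.2(iii), we may replace $D$ by $D_L$ in (2.4) and in the definition of $\prec$.

For $1/N\le x\le\pi$, let $V(x,D')=x^{D_L}x^{-D'}$. Its second derivatives in $D'$ are $O(x^{-2\delta})$ by (2.3). At $D'=D_L$, its derivative in a unit direction $\Delta\in\mathfrak r$ is
$$
\int_x^1y^{D_L}\Delta y^{-D_L}\frac{dy}y=O(x^{-\delta}).
$$
For the parameters in question, $D'-D_L\in\mathfrak r$ and $|D'-D_L|x^{-\delta}\le N^{-\epsilon}\log N$. By the mean value theorem, the first derivatives of $V$ along $\mathfrak r$ are still $O(x^{-\delta})$ at $D'$, and therefore $V=O(1)$ there.

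Now
$$
x_N^{D_L}|x|^{-D'}=V(x_N,D')\,(x_N/|x|)^{D'}.
$$
So the $k$th derivatives of this matrix along $\mathfrak r$ are $O\big(x_N^{-k\delta}(x_N/|x|)^\delta\big)$ for $k\le2$. Leibniz's rule and Lemma 3.1 give (5.2).

The bounds (5.3) follow from (5.2), Taylor's formula and Lemma 4.2, since $\int x_N^{-4\delta}dx\le CN^{4\delta-1}$. As $\mathfrak g\subset\mathfrak r$, the two bounds in (5.2) also give
$$
\partial_vf_{\theta_L}-\partial_vf_{\theta_{L'}}\prec C|v|\min(x^{-\delta},|L-L'|x^{-2\delta})\le C|v|\,|L-L'|^\epsilon x^{-\delta(1+\epsilon)}.
$$
Since $\delta(1+\epsilon)<\frac12$, Lemma 4.2 yields (5.4). $\Box$

The *Fisher information* at $\theta_L$ is the form
$$
\mathcal I_L(v)=[\partial_vf_{\theta_L}]^2=\frac1{4\pi}\int_{\mathbb T}\operatorname{tr}\big((f^{-1}\partial_vf_{\theta_L})^2\big)dx,\qquad v\in\mathbb V_0. \tag{5.5}
$$
It is finite by (5.2) and Lemma 4.3. By Lemma 4.3 and (5.4), the forms $v\mapsto\frac12\|\dot M(L,v)\|_2^2$ on $\mathbb U$ converge to $\mathcal I_L$ uniformly in $L$, and the limit is continuous in $L$. By Theorem 3.2(ii), the kernel of $\mathcal I_L$ is $\mathfrak g\times\{0\}$. Hence $\mathcal I_L$ is positive definite on $\mathbb U$, uniformly in $L\in\Lambda$.

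**Lemma 5.2.** *We have*
$$
\|X_a\|\le C|a|(\log N)^{-1/2},\qquad\|X_a\|_2\to|a|,\qquad\|X_b\|_2\le C|b|, \tag{5.6}
$$
$$
|\operatorname{tr}X_aX_b^*|+|\operatorname{tr}X\dot M|\le C|u|^2(\log N)^{-1/2}. \tag{5.7}
$$

*Proof.* Note that
$$
X_aX_a^*=A_N(a_Nfa_N^*),\qquad X_bX_b^*=A_N(b_Nfb_N^*),\qquad X_aX_b^*=A_N(a_Nfb_N^*).
$$
By Lemma 2.1(ii), these three symbols are dominated, in the sense of $\prec$, by constant multiples of
$$
|a|^2(Nx\log N)^{-1},\qquad|b|^2(Nx)^{2\delta-2},\qquad|a||b|(\log N)^{-1/2}(Nx)^{\delta-3/2}.
$$
Lemma 4.2 gives the bounds on $\|X_a\|$, $\|X_b\|_2$ and $\operatorname{tr}X_aX_b^*$. Likewise, $X\dot M=N^{-1/2}A_N((a_N+b_N)\partial_vf_{\theta_L})$ has trace norm at most
$$
CN^{1/2}|v|\int_{\mathbb T}\Big(\frac{|a|}{\sqrt{Nx_N\log N}}+|b|(Nx_N)^{\delta-1}\Big)x_N^{-\delta}dx\le C|v|\Big(\frac{|a|}{\sqrt{\log N}}+|b|N^{-\epsilon}\log N\Big).
$$

It remains to find the limit of
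$$
\|X_a\|_2^2=\int_{\mathbb T}\operatorname{tr}\big(K_N(x,x)E(x)E(x)^*\big)dx,\qquad E=W^{-1/2}|x|^Da_N|x|^{-D}W^{1/2}.
$$
Fix a small $\eta>0$. The regions $|x|\le1/(\eta N)$ and $|x|\ge\eta$ contribute $O(\log(1/\eta)/\log N)$, both to this integral and to $q_N(a_N)$. In the region between them, (4.2) gives $K_N(x,x)=\frac N{2\pi}(I+O(\sqrt\eta))$. Also, as $\eta\to0$, $W(x)$ is uniformly close there to $Q$ for $x>0$ and to $\overline Q$ for $x<0$. Since $|E(-x)|=|E(x)|$, letting $N\to\infty$ and then $\eta\to0$ gives $\|X_a\|_2^2-q_N(a_N)\to0$. Finally, $q_N(a_N)=|a|^2$. $\Box$

### 5.2 The quadratic approximation

Let $\xi=\Sigma^{-1/2}Y$, a standard Gaussian vector. Define a random vector $Z_N(L)$ and a random form $\Gamma_N(L)$ on $\mathbb U\times\mathfrak c\times\mathfrak s$ by
$$
\langle u,Z_N(L)\rangle=\tfrac12\Omega(\dot M)+\Omega(X),\qquad\langle u,\Gamma_N(L)u\rangle=\mathcal I_L(v)+|a|^2+|X_b\xi|^2 .
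$$

**Proposition 5.3.** *Uniformly in $L\in\Lambda$, $|v|\le\log N$, $a\in\mathfrak c$ and $b\in\mathfrak s$,*
$$
\ell_N(\theta_N(L,u))-\ell_N(\theta_0)=\langle u,Z_N(L)\rangle-\tfrac12\langle u,\Gamma_N(L)u\rangle+o_P(1)(1+|u|^2).
$$

*Proof.* The covariance of $Y$ at $\theta_N(L,u)$ is
$$
\Sigma^{1/2}(I+X)(I+M)(I+X)^*\Sigma^{1/2}.
$$
Lemma 2.1(i) gives $X^2=0$. Thus $\operatorname{tr}X=0$, $\det(I+X)=1$ and $(I+X)^{-1}=I-X$. With $\tilde M=I-(I+M)^{-1}$, the log-likelihood ratio is therefore exactly
$$
\begin{aligned}
&\tfrac12\big(\operatorname{tr}\tilde M-\log\det(I+M)\big)+\tfrac12\Omega(\tilde M)+\Omega(X)-\tfrac12|X\xi|^2\\
&\qquad-\Omega(\tilde MX)-\operatorname{tr}\tilde MX+\tfrac12(X\xi)^*\tilde M(X\xi).
\end{aligned} \tag{5.8}
$$

We have $\tilde M-M=-M^2(I+M)^{-1}$. By (5.3), each of $\|\tilde M\|$, $\|\tilde M-\dot M\|_2$ and $\|M\|\|M\|_2^2$ is $O(N^{-\epsilon/2})$. Since $t/(1+t)-\log(1+t)=-t^2/2+O(|t|^3)$, the first term of (5.8) equals
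$$
-\tfrac14\|\dot M\|_2^2+o(1)=-\tfrac12\mathcal I_L(v)+o(1)(1+|v|^2).
$$
By (5.6) and (5.7), $\operatorname{tr}\tilde MX=o(1)(1+|u|^2)$.

For fixed $a,b$, the matrices $\tilde M-\dot M$ and $\tilde MX$ have Hilbert–Schmidt norm $O(N^{-\epsilon/2})$. By (5.2) and Lemma 4.2, they are Lipschitz in $(L,v)$ with constants polynomial in $N$. Lemma A.3 shows that $\Omega(\tilde M-\dot M)$ and $\Omega(\tilde MX)$ are $o_P(1)$, uniformly in $(L,v)$. By linearity in $(a,b)$, we get $\Omega(\tilde MX)=o_P(1)|u|$ uniformly in all variables.

For fixed $a,b$, (5.6) shows that $\|X_a^*X_a\|_2$ and $\|X_a^*X_b\|_2$ tend to zero. Together with the limits of their traces in (5.6) and (5.7), this gives $|X_a\xi|^2\to|a|^2$ and $\langle X_a\xi,X_b\xi\rangle\to0$ in probability. These are forms on a fixed finite-dimensional space, so
$$
|X\xi|^2=|a|^2+|X_b\xi|^2+o_P(1)|u|^2
$$
uniformly. In particular $|X\xi|^2=O_P(1)|u|^2$, and the last term of (5.8) is $o_P(1)|u|^2$. $\Box$

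### 5.3 The limit of the score and of the information

Let $B$ be an OFBM with parameter $\theta_0$ on $[0,1]$. For a continuous path $w$ with $w(0)=0$, put
$$
\|w\|_{(N)}^2=\mathbf w^*\operatorname{Cov}(\mathbf B)^{-1}\mathbf w,
$$
where $\mathbf w$ and $\mathbf B$ stack the values at $1/N,2/N,\dots,1$. This quantity does not decrease when $N$ is replaced by a multiple. Its limit along $N=m!$ is the squared Cameron–Martin norm $\|w\|_{CM}^2$. Define
$$
\mathcal J(b)=\|bB\|_{CM}^2,\qquad b\in\mathfrak s. \tag{5.9}
$$

Let $\mathbb W$ be an isonormal Gaussian process for the norm $[\,\cdot\,]$ of Lemma 4.3. Define $Z^0(L)\in\mathbb U$ by $\langle v,Z^0(L)\rangle=\mathbb W(\partial_vf_{\theta_L})$, taking a version continuous in $L$. Let $\zeta_{\mathfrak c}$ and $\zeta_{\mathfrak s}$ be standard Gaussian vectors in $\mathfrak c$ and $\mathfrak s$. We take $B,\mathbb W,\zeta_{\mathfrak c},\zeta_{\mathfrak s}$ to be independent.

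**Proposition 5.4.** *Almost surely, $\mathcal J$ is a finite positive definite quadratic form. For $b\ne0$, $\mathcal J(b)$ has positive variance. As continuous functions of $L\in\Lambda$,*
$$
\big(Z_N(L),\Gamma_N(L)\big)\Rightarrow\Big(\big(Z^0(L),\ \zeta_{\mathfrak c},\ \mathcal J^{1/2}\zeta_{\mathfrak s}\big),\ \ \mathcal I_L\oplus\mathrm{Id}\oplus\mathcal J\Big).
$$

*Proof. Step 1: convergence on $\mathfrak s$.* By self-similarity, we may realize the data for all $N$ on one probability space, as
$$
Y_k=N^H\big(B(k/N)-B((k-1)/N)\big).
$$
Let $\mathcal G$ be the Gaussian Hilbert space of $B$ on $[0,1]$. The coordinates of $\xi$ form an orthonormal basis of the subspace $\mathcal G_N$ generated by the $B(k/N)$. The projections $\pi_N$ on $\mathcal G_N$ tend strongly to the identity, by mean square continuity. We identify a matrix $A$ with the operator on $\mathcal G$ that sends $\xi_j$ to $(A\xi)_j$ and vanishes on $\mathcal G_N^\perp$.

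For $z\in\mathbb R^n$ and rational $t\in(0,1]$, let $R_b$ send $z^*B(t)$ to $z^*bB(t)$. This defines a linear map on $\bigcup_N\mathcal G_N$, because $\Sigma$ is invertible. Under our identification, $X_b=R_b\pi_N$. By (5.6) along $N=m!$, the map $R_b$ extends to a Hilbert–Schmidt operator on $\mathcal G$. Hence $\|X_b-R_b\|_2\to0$ along the whole sequence. It follows that, in $L^2$,
$$
\Omega(X_b)\to\Omega(R_b),\qquad|X_b\xi|^2\to\|R_b\|_2^2+\Omega(R_bR_b^*). \tag{5.10}
$$

Since $|X_b\xi|^2=\|bB\|_{(N)}^2$, the second limit is $\mathcal J(b)$. Its variance is $2\|R_bR_b^*\|_2^2$, which is positive for $b\neq0$. The vectors $B(1/n),\dots,B(n/n)$ have a joint density, so they span $\mathbb R^n$ almost surely. On that event, $\mathcal J(b)\ge\|bB\|_{(n)}^2>0$ for all $b\ne0$.

*Step 2: mixed normality.* Let $\mathbf P=I_N\otimes P$, with $P$ from Lemma 2.1, and let $\mathbf b=I_N\otimes b_N$. The Gaussian vector $V=(I-\mathbf P)^*\Sigma^{-1}Y$ is independent of $\mathbf PY$, since their cross-covariance is $(I-\mathbf P)^*\mathbf P^*=0$.

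As $\mathbf b=(I-\mathbf P)\mathbf b\mathbf P$, the vector $\mathbf bY$ is a function of $\mathbf PY$, and $\Omega(X_b)=\langle V,\mathbf bY\rangle$. Given $\mathbf PY$, the linear form $b\mapsto\Omega(X_b)$ is therefore centered Gaussian, with variance $(\mathbf bY)^*\Sigma^{-1}\mathbf bY=|X_b\xi|^2$. Passing to the limit shows that the pair of limits in (5.10) has the law of $(\mathcal J^{1/2}\zeta_{\mathfrak s},\mathcal J)$.

*Step 3: the other components.* A finite linear combination of them has the form $\Omega(A)$, where
$$
A=\tfrac12\sum_i\dot M(L_i,v_i)+\tfrac12(X_a+X_a^*).
$$
By (5.3) and (5.6), $\|A\|\to0$. By Lemmas 4.3 and 5.2, and since $X_a^2=0$,
$$
2\|A\|_2^2\to\Big[\sum_i\partial_{v_i}f_{\theta_{L_i}}\Big]^2+|a|^2 .
$$
Lemma A.2 now gives convergence of the finite-dimensional distributions, with a limit independent of $B$. Tightness in $L$ follows from (5.4), (2.6) and Kolmogorov's criterion. $\Box$

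**Remark 5.5.** Let $0\ne b\in\mathfrak s$. The operator $R_b$ is Hilbert–Schmidt and $R_b^2=0$. By the Feldman–Hájek theorem, the OFBMs $B$ and $(I+b)B$ have equivalent laws on $[0,1]$. Their sets of exponents are nevertheless different, because $bH-Hb\notin\mathfrak r$. So if $\mathfrak s\ne\{0\}$, even a continuous record on a bounded interval does not determine the set of exponents.

## 6 Maximum likelihood estimation

**Lemma 6.1.** *Let $\tilde\theta_N\in\mathcal K$ be random, with $\ell_N(\tilde\theta_N)\ge\ell_N(\theta_0)$. With probability tending to one, $\tilde\theta_N=\theta_N(\tilde L,\tilde u)$, where $\tilde L\in\Lambda$ and $\tilde u=O_P(1)$.*

*Proof.* Proposition 3.3 and (5.1) give such a representation with $|\tilde v|\le C\sqrt{\log N}$. Proposition 5.3 therefore applies, and yields
$$
\tfrac12\langle\tilde u,\Gamma_N(\tilde L)\tilde u\rangle\le|\tilde u|\,|Z_N(\tilde L)|+o_P(1)(1+|\tilde u|^2).
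$$
By Proposition 5.4, both $\sup_L|Z_N(L)|$ and $\sup_L\|\Gamma_N(L)^{-1}\|$ are $O_P(1)$. Hence $\tilde u=O_P(1)$. $\Box$

### 6.1 OFBMs with a unique exponent

Here $\mathfrak g=\{0\}$, and we omit the argument $L$. With the forms (5.5) and (5.9), set
$$
\Gamma=\mathcal I_0\oplus\mathrm{Id}\oplus\mathcal J\qquad\text{on }\mathbb V_0\times\mathfrak c\times\mathfrak s .
$$
Let $\zeta$ be a standard Gaussian vector in this space, independent of $\Gamma$. The following is the main result of the paper.

**Theorem 6.2.** *Suppose that the OFBM with parameter $\theta_0\in\Theta$ has a unique exponent, and let $\varphi_N$ be the rate operator (2.5).*

*(i) The model is locally asymptotically mixed normal at $\theta_0$. That is, uniformly for $u$ in bounded sets,*
$$
\ell_N(\theta_0+\varphi_Nu)-\ell_N(\theta_0)=\langle u,Z_N\rangle-\tfrac12\langle u,\Gamma_Nu\rangle+o_P(1),
$$
*where $(Z_N,\Gamma_N)\Rightarrow(\Gamma^{1/2}\zeta,\Gamma)$ and $\Gamma$ is almost surely positive definite. The information $\Gamma$ is deterministic if and only if $\max_k\Re h_k-\min_k\Re h_k\le\frac12$.*

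*(ii) The MLE satisfies*
$$
\varphi_N^{-1}(\hat\theta_N-\theta_0)=\Gamma_N^{-1}Z_N+o_P(1)\Rightarrow\Gamma^{-1/2}\zeta .
$$

*(iii) The MLE is efficient. Let $w\ge0$ be a bounded continuous loss with symmetric convex sublevel sets. Every sequence of estimators $\tilde\theta_N$ satisfies*
$$
\lim_{r\to\infty}\liminf_{N\to\infty}\ \sup_{|u|\le r}\ \mathbb E_{\theta_0+\varphi_Nu}\,w\big(\varphi_N^{-1}(\tilde\theta_N-\theta_0)-u\big)\ge\mathbb E\,w(\Gamma^{-1/2}\zeta),
$$
*and equality holds for $\hat\theta_N$.*

*(iv) Let $\Theta'$ be a $C^2$ submanifold of codimension $m$, closed in $\Theta$ and containing $\theta_0$. Then*
$$
2\Big(\max_{\mathcal K}\ell_N-\max_{\mathcal K\cap\Theta'}\ell_N\Big)\Rightarrow\chi^2_m .
$$

*Proof.* (i) For bounded $u$, Taylor's formula for $\Psi$ gives $\theta_N(u)=\theta_0+\varphi_Nu+O(1/N)$. Since $\|\varphi_N^{-1}\|=o(N)$,
$$
\varphi_N^{-1}(\theta_N(u)-\theta_0)=u+o(1). \tag{6.1}
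$$
The same argument for $\Psi^{-1}$ gives $\theta_0+\varphi_Nu=\theta_N(u+o(1))$. Both relations are uniform on bounded sets. The claims now follow from Propositions 5.3 and 5.4, because the condition on the eigenvalues means that $\mathfrak s=\{0\}$.

(ii) By Lemma 6.1, $\hat\theta_N=\theta_N(\hat u)$ with $\hat u=O_P(1)$. Put $u^\circ=\Gamma_N^{-1}Z_N$. Then $\theta_N(u^\circ)\in\mathcal K$ with probability tending to one, and on that event
$$
0\le\ell_N(\theta_N(\hat u))-\ell_N(\theta_N(u^\circ))=-\tfrac12\langle\hat u-u^\circ,\Gamma_N(\hat u-u^\circ)\rangle+o_P(1).
$$
Thus $\hat u-u^\circ=o_P(1)$, and (6.1) gives the claim.

(iii) The inequality is the local asymptotic minimax theorem, which holds for any model satisfying (i) (Jeganathan 1982, 1983). For the equality, let $u_N\to u$. The limiting likelihood ratio in (i) has mean one, so the laws at $\theta_0+\varphi_Nu_N$ are contiguous to those at $\theta_0$. By Le Cam's third lemma, $(Z_N,\Gamma_N)\Rightarrow(\Gamma u+\Gamma^{1/2}\zeta,\Gamma)$ under these laws. By (ii), $\varphi_N^{-1}(\hat\theta_N-\theta_0)-u_N\Rightarrow\Gamma^{-1/2}\zeta$ under them. Hence the risk of the MLE converges to the lower bound, uniformly in $|u|\le r$.

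(iv) By Lemma 6.1 and (6.1), both maxima are attained at points $\theta_0+\varphi_Nu$ with $u=O_P(1)$. Within distance $O(N^{-1/2})$ of $\theta_0$, the manifold $\Theta'$ and its affine tangent space are within $O(1/N)$ of each other. By Lemma 2.1(iii), we may thus replace the constraint by $u\in E_N=\varphi_N^{-1}T_{\theta_0}\Theta'$. By (i), the statistic equals
$$
\operatorname{dist}\big(\Gamma_N^{-1/2}Z_N,\ \Gamma_N^{1/2}E_N\big)^2+o_P(1).
$$
Every subsequence has a further subsequence along which $E_N$ converges to a subspace $E$ of codimension $m$. Along it, the limit is $\operatorname{dist}(\zeta,\Gamma^{1/2}E)^2$. Given $\Gamma$, this has the law $\chi^2_m$. $\Box$

**Example 6.3.** Let $H=U\operatorname{diag}(h_1,\dots,h_n)U^{-1}$ with real $h_1<\dots<h_n$. By Theorem 3.2(iii), $|x^{H+L}z|$ and $|x^Hz|$ are comparable for all $z$ and $x>0$. So all exponents have the same eigenvectors and eigenvalues, and the exponent is unique. In this case,
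$$
q_N(a)=\pi^{-1}N\log N\,|Q^{-1/2}aQ^{1/2}|^2.
$$
Theorem 6.2 gives the three rates listed in the introduction for the entries of $U^{-1}(\hat H_N-H)U$. In particular, the eigenvalues of $\hat H_N$ are asymptotically normal at rate $\sqrt N$. For $n=2$ and $h_2-h_1>\frac12$, the eigendirection of $h_2$ is estimated at rate $N^{h_2-h_1}$, and that of $h_1$ at rate $\sqrt N$.

**Remark 6.4.** Taking $\Theta'=\{\theta_0\}$ in (iv) gives confidence regions based on $\chi^2_{2n^2}$, with correct pointwise asymptotic coverage. They require no knowledge of the Jordan form or of the rates. The hypotheses of time reversibility ($\Im Q=0$) and of entrywise scaling ($H$ diagonal) give $m=n(n-1)/2$ and $m=n(n-1)$, respectively.

### 6.2 OFBMs with multiple exponents

For $L\in\Lambda$, put $\Xi(L)=\langle Z^0(L),\mathcal I_L^{-1}Z^0(L)\rangle$, with the inverse taken on $\mathbb U$. This is a continuous process whose marginals are chi-square with $2n^2-\dim\mathfrak n-\dim G$ degrees of freedom.

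**Theorem 6.5.** *Let $\theta_0\in\Theta$ be arbitrary.*

*(i) At every exponent $H+L$, the kernel of the Fisher information (5.5) is $T(G)\times\{0\}$.*

*(ii) The MLE satisfies*
$$
\operatorname{dist}\big(\hat H_N,\ H+T(G)\big)+|\hat Q_N-Q|=O_P(N^{-1/2}).
$$

*(iii) Suppose that the $L$ for which $\theta_L$ is interior to $\mathcal K$ are dense in $\Lambda_0$. Then*
$$
2\big(\ell_N(\hat\theta_N)-\ell_N(\theta_0)\big)\Rightarrow\sup_{L\in\Lambda_0}\Xi(L)+\chi^2_{\dim\mathfrak n},
$$
*where the two summands are independent.*

*Proof.* Part (i) follows from Theorem 3.2(ii). By Lemma 6.1, $\hat\theta_N=\theta_N(\hat L,\hat u)$ with $\hat u=O_P(1)$. Hence $\hat\theta_N-\theta_{\hat L}=O_P(N^{-1/2})$, which is (ii). By compactness, it also follows that $\operatorname{dist}(\hat L,\Lambda_0)\to0$ in probability.

For (iii), let $\Xi_N(L)=\langle Z_N(L),\Gamma_N(L)^{-1}Z_N(L)\rangle$. By Proposition 5.4, $\Xi_N\Rightarrow\Xi+|\zeta_{\mathfrak c}|^2+|\zeta_{\mathfrak s}|^2$ in $C(\Lambda)$. Proposition 5.3 bounds the statistic above by $\Xi_N(\hat L)+o_P(1)$. For each $L$ with $\theta_L$ interior to $\mathcal K$, the choice $u=\Gamma_N(L)^{-1}Z_N(L)$ bounds it below by $\Xi_N(L)+o_P(1)$. By density and asymptotic equicontinuity, the statistic equals $\sup_{\Lambda_0}\Xi_N+o_P(1)$. $\Box$

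**Example 6.6.** Consider the single parameter OFBM of Didier and Pipiras (2012), with $n=2$, $H=hI$ and $Q=I$. Here $G=O(2)$ and $\mathfrak n=\{0\}$. The symmetric part of $\hat H_N$ is $hI+O_P(N^{-1/2})$.

If $L\in so(2)$ has eigenvalues $\pm is$, the derivatives $\partial_vg_{\theta_L}$ oscillate in $\log x$ with frequencies $0$ and $\pm2s$. By (3.1) and Lemma A.1(i), the spaces $\{\partial_vf_{\theta_L}:v\in\mathbb U\}$ differ for different $|s|$. The limit in (iii) is therefore the supremum of a nonconstant family of $\chi^2_7$ variables.

The set of exponents and the symmetry group can now be estimated. Write $\hat g=g_{\hat\theta_N}$. Let $\hat{\mathfrak g}_N$ be spanned by those eigenvectors of the form $L\mapsto\int_1^2|L\hat g+\hat gL^*|^2dx$ whose eigenvalues are below $N^{-1/4}$. Let
$$
\hat G_N=\Big\{A\in M(n):\int_1^2|A\hat gA^*-\hat g|^2dx\le N^{-1/2}\Big\}.
$$

**Corollary 6.7.** *For every $\theta_0\in\Theta$, the orthogonal projections on $\hat{\mathfrak g}_N$ and on $T(G)$ differ by $O_P(N^{-1/2})$. In particular, uniqueness of the exponent is decided correctly with probability tending to one. Moreover, $\hat G_N\to G$ in probability in the Hausdorff distance.*

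*Proof.* By Theorem 6.5(ii), $\hat g-g=O_P(N^{-1/2})$ uniformly on $[1,2]$, where $g=g_{\theta_0}$. By (3.3) and analyticity in $x$, the form built from $g$ has kernel $\mathfrak g$. The first claim follows by perturbing its isolated eigenvalue $0$.

With probability tending to one, $\hat G_N$ contains $G$ and lies in a fixed bounded set. Along any subsequence on which $\hat g\to g$ almost surely, every limit point $A$ of the sets $\hat G_N$ satisfies $AgA^*=g$ on $[1,2]$. By analyticity, $A\in G$. $\Box$

## 7 On other multivariate long memory models

The limit found above is not special to exactly self-similar data. Let $\vartheta$ range over an open subset of $\mathbb R^p$. Consider zero mean, stationary, $\mathbb R^n$-valued Gaussian series with spectral densities
$$
f_\vartheta(x)=|x|^{-D(\vartheta)}W_\vartheta(x)|x|^{-D(\vartheta)^*}.
$$
We make three assumptions.

- The map $D:\mathbb R^p\to M(n)$ is linear, and the eigenvalues of $D(\vartheta)$ have real parts in $(-\frac12,\frac12)$.
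- The function $W_\vartheta$ is continuous on $\mathbb T\setminus\{0\}$, is $C^2$ in $\vartheta$, has a limit at $0+$, and the functions (3.2) are bounded, locally uniformly in $\vartheta$.
- The true value $\vartheta_0$ is identified: $f_\vartheta\ne f_{\vartheta_0}$ for $\vartheta\ne\vartheta_0$, and $\partial_wf_{\vartheta_0}\ne0$ for $w\ne0$.

Set $H=D(\vartheta_0)+\frac12I$, $Q=W_{\vartheta_0}(0+)$ and $\mathbb V_0=\{w:D(w)\in\mathfrak r\}$.

**Theorem 7.1.**

*(a) If $\mathbb V_0=\mathbb R^p$, the expansion in Theorem 6.2(i) and parts (ii)–(iv) hold with $\varphi_N=N^{-1/2}\mathrm{Id}$ and the deterministic information $\Gamma(v)=[\partial_vf_{\vartheta_0}]^2$.*

*(b) Suppose that $GL(n)$ acts smoothly on the parameter set, with $f_{A\cdot\vartheta}=Af_\vartheta A^*$ and $D(A\cdot\vartheta)=AD(\vartheta)A^{-1}$. Then all of Theorem 6.2 holds. Here $\tau$ is the derivative of this action, $\mathcal I_0(v)=[\partial_vf_{\vartheta_0}]^2$, and $\mathcal J$ is the form (5.9) for the OFBM with parameter $(H,Q)$.*

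*Proof.* Take $\mathfrak g=\{0\}$ and $\mathcal F=\{\vartheta_0\}$, and in case (a) omit the variables $a,b$. The assumptions replace Lemma 3.1 and Theorem 3.2. Apart from these two results and the group action, the proof of Theorem 6.2 used the OFBM structure only in Step 1 of Proposition 5.4. That step is not needed in case (a). In case (b), it remains to prove (5.10).

Let $f^0,F^0,\Sigma_0,X_b^0$ and $\xi$ belong to the OFBM with parameter $(H,Q)$, realized as in Step 1. Write $\Sigma=\Sigma_0^{1/2}(I+E_N)\Sigma_0^{1/2}$. By (4.1), $E_N$ is the compression of
$$
\phi=(F^0)^{-1}(f_{\vartheta_0}-f^0)(F^0)^{-*}.
$$
Here $cI\le I+\phi\le CI$, and $\phi(x)\to0$ as $x\to0$.

We claim that $E_N\to0$ strongly on $\mathcal G$. For fixed $z$ and $t$, the variable $z^*B(\lfloor Nt\rfloor/N)$ corresponds to the function
$$
e(x)=F^0(x)^*N^{-H^*}z\sum_{1\le k\le Nt}e^{-ikx}.
$$
Its $L^2$ norm is bounded. By (2.3), $\int_{|x|>\eta}|e|^2=O(N^{2\delta-1})$ for each $\eta>0$. Hence $\|\phi e\|_{L^2}\to0$. These variables converge to $z^*B(t)$, and such limits span a dense subspace of $\mathcal G$. This proves the claim.

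It follows that $(I+E_N)^{\pm1/2}$ are self-adjoint, uniformly bounded and strongly convergent to $I$. Realize the data as $Y=\Sigma_0^{1/2}(I+E_N)^{1/2}\xi$, and use this factor of $\Sigma$ in place of $\Sigma^{1/2}$. This changes the matrices of Section 5 only by a common orthogonal conjugation. Then
$$
X_b=(I+E_N)^{-1/2}X_b^0(I+E_N)^{1/2}
$$
has the same Hilbert–Schmidt limit $R_b$ as $X_b^0$, which gives (5.10). $\Box$

**Example 7.2.** Let $(1-\mathsf L)^DY_k$ be a stable vector autoregression of fixed order with nonsingular innovation covariance, where $\mathsf L$ is the lag operator. The first two assumptions hold. At every identified parameter, case (a) applies to the model with diagonal $D$, whatever the gaps between the memory parameters in $(-\frac12,\frac12)$. This is a multivariate counterpart of the theorem of Dahlhaus (1989). Case (b) applies to the model with unrestricted $D$, which allows stationary fractional cointegration of unspecified rank and strength.

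## Appendix: Auxiliary results

**Lemma A.1.**

*(i) Let $E(t)=\sum_sp_s(t)e^{st}$ be a finite sum, with polynomials $p_s$ and $\Re s>-1$. If $E(t)=O(e^{-2t})$ as $t\to\infty$, then $E=0$.*

*(ii) Fix finitely many functions $t^ke^{i\omega t}$ with $\omega$ real. For large $T$, every linear combination $E$ of them satisfies $\sup_{[0,T]}|E|^2\le CT^{-1}\int_0^T|E|^2$.*

*Proof.* (i) The Laplace transform of $E$ is rational, with a pole at each $s$ for which $p_s\ne0$. By assumption, it is holomorphic for real parts greater than $-2$.

(ii) The functions $(t/T)^ke^{i\omega t}$ are bounded by one on $[0,T]$. By the Riemann–Lebesgue lemma, their Gram matrix in $L^2([0,T],dt/T)$ converges to a block diagonal matrix. Its blocks are Gram matrices of distinct monomials on $[0,1]$, so it is positive definite. Hence the coefficients of $E$ in this basis are bounded by a constant times its norm. $\Box$

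**Lemma A.2.** *Let $A_N$ be symmetric Hilbert–Schmidt operators on a separable Gaussian Hilbert space $\mathcal G$, with $\|A_N\|\to0$ and $2\|A_N\|_2^2\to\sigma^2$. Let $V$ be a random vector measurable with respect to $\mathcal G$. Then $(\Omega(A_N),V)\Rightarrow(\sigma\zeta,V)$, where $\zeta$ is standard normal and independent of $V$.*

*Proof.* Diagonalizing $A_N$ and applying Lyapunov's theorem gives $\Omega(A_N)\Rightarrow\sigma\zeta$. For an orthogonal projection $\pi$ of finite rank $r$,
$$
\|A_N-(I-\pi)A_N(I-\pi)\|_2\le2\sqrt r\,\|A_N\|\to0 .
$$
So $\Omega(A_N)$ differs by $o_P(1)$ from a variable independent of $\pi\mathcal G$. Finally, $V$ is a limit in probability of functions of finitely many elements of $\mathcal G$. $\Box$

**Lemma A.3.** *Let $A_N(t)$ be real $nN\times nN$ matrices, where $t$ ranges over a set of diameter at most $N^C$ in a fixed Euclidean space. Suppose that $A_N$ is $N^C$-Lipschitz and that $\sup_t\|A_N(t)\|_2\le CN^{-c}$. Then $\sup_t|\Omega(A_N(t))|\to0$ in probability.*

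*Proof.* A net of mesh $N^{-C-2}$ has polynomially many points. The maximum over it tends to zero, by a union bound and (2.6) with $p$ large. Replacing $t$ by a nearest net point changes $\Omega(A_N(t))$ by at most $N^{-2}(|\xi|^2+nN)=o_P(1)$. $\Box$
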